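# A SHORT PROOF OF THE ORACLE INEQUALITY FOR THE LASSO IN HIGH-DIMENSIONAL GENERALIZED LINEAR MODELS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the two main theorems of van de Geer (2008), which are nonasymptotic oracle inequalities for the lasso with convex Lipschitz loss. The assumptions and tuning parameters are unchanged, and the conclusions are slightly stronger. The proof uses no concentration theorem for suprema, no iteration and no peeling. Its only outside ingredient is Bernstein's inequality for sums of real random variables.

**1. Introduction.** Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, be independent observations from a distribution $P$ on $\mathcal X\times\mathcal Y$, with empirical distribution $P_n$. Given real functions $\psi_1,\dots,\psi_m$ on $\mathcal X$ and a convex set $\Theta\subset\mathbf R^m$, form the linear predictors
$$f_\theta:=\sum_{k=1}^m\theta_k\psi_k,\qquad\theta\in\Theta .$$
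Put $\sigma_k^2:=P\psi_k^2$ and $\hat\sigma_k^2:=P_n\psi_k^2$, and define the weighted $\ell_1$ norms
$$I(\theta):=\sum_{k=1}^m\sigma_k|\theta_k|,\qquad \hat I(\theta):=\sum_{k=1}^m\hat\sigma_k|\theta_k| .$$
For a loss $\gamma_f$, the lasso minimizes $P_n\gamma_{f_\theta}$ plus a multiple of one of these norms. The target $\bar f$ is the minimizer, assumed unique, of $P\gamma_f$ over a class containing all $f_\theta$. Performance is measured by the excess risk
$$\mathcal E(f):=P\gamma_f-P\gamma_{\bar f}\ \ge 0 .$$

Theorems 2.1 and 2.2 of van de Geer (2008) compare the lasso with a sparse oracle $\theta_n^*$, in excess risk and in $\ell_1$ distance, with explicit constants. The original proof starts from symmetrization, contraction, a maximal inequality and Bousquet's (2002) form of Talagrand's inequality. It then shrinks an $\ell_1$ ball by iteration, and obtains the excess risk bound by peeling. The iteration is revisited for random weights.

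Our proof rests on three observations. First, the lasso can violate the oracle inequality only if the empirical process, *minus a multiple of* $I(\theta-\theta_n^*)$, reaches a fixed level on one fixed ball. This single event handles both conclusions and both penalties. Second, the supremum of this offset process has exponentially small expectation, so Markov's inequality can replace Talagrand's. Third, symmetrizing with $2n$ independent signs costs a factor $\sqrt2$ in the deviation term, where the usual argument costs $2$. This saving lets us keep the original constants.

The closest later treatment is Theorem 6.4 of Bühlmann and van de Geer (2011); see also van de Geer (2013) and Caner and Kock (2013). It removes the iteration and works under a weaker design condition. It still needs a concentration theorem for suprema to control its good event. It also requires a penalty of eight times the noise level, where the original has twice, and it doubles the constant in the risk bound. Related bounds for Lipschitz losses, under other hypotheses, are in Alquier, Cottet and Lecué (2019).

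Several devices below are borrowed.

- Localization along a segment, and the margin computation in Lemma A.2, come from van de Geer (2007, 2008).
- The contraction step is due to Ledoux and Talagrand (1991). We give the short one-sided proof, as in Meir and Zhang (2003).
- Offset processes are studied by Liang, Rakhlin and Sridharan (2015). Madrid Padilla and Chatterjee (2022) carry a penalty through symmetrization and contraction.
- Bypassing concentration theorems by symmetrizing a convex functional, such as a Laplace transform or a positive part, is familiar; see Panchenko (2003) and Lecué and Rigollet (2014).
- Balanced and independent signs are compared in Bartlett and Mendelson (2002, Lemma 3) and Tolstikhin, Zhivotovskiy and Blanchard (2015).

Our contribution is the combination of these ideas in Lemmas A.1 and A.3.

Section 2 states the theorems, first for known and then for estimated weights. Section 3 comments on the method. The Appendix contains the complete proofs. We end this section with the notation and assumptions of van de Geer (2008). The symbols $\|\cdot\|$ and $\|\cdot\|_\infty$ stand for the $L_2(P)$ norm and the sup norm.

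ASSUMPTION L. One can write $\gamma_f(x,y)=\gamma(f(x),y)+b(f)$, with $b$ and each $\gamma(\cdot,y)$ convex. For all $(x,y)$ and all $\theta,\theta'\in\Theta$,
$$|\gamma(f_\theta(x),y)-\gamma(f_{\theta'}(x),y)|\le|f_\theta(x)-f_{\theta'}(x)| .$$

ASSUMPTION A. The constant $K_m:=\max_k\|\psi_k\|_\infty/\sigma_k$ is finite.

ASSUMPTION B. For some $\eta>0$ and some strictly convex increasing function $G$, the bound $\mathcal E(f_\theta)\ge G(\|f_\theta-\bar f\|)$ holds whenever $\theta\in\Theta$ and $\|f_\theta-\bar f\|_\infty\le\eta$.

ASSUMPTION C. Each $\mathcal K\subset\{1,\dots,m\}$ has a constant $D(\mathcal K)$ such that
$$\sum_{k\in\mathcal K}\sigma_k|\theta_k-\theta_k'|\le\sqrt{D(\mathcal K)}\,\|f_\theta-f_{\theta'}\|,\qquad\theta,\theta'\in\Theta .$$

As usual $G(0)=0$, so the convex conjugate $H(v):=\sup_{u\ge0}\{uv-G(u)\}$ is nonnegative. We write
$$D_\theta:=D(\{k:\theta_k\ne0\}),\qquad I_1(\theta|\theta'):=\sum_{k:\theta_k'\ne0}\sigma_k|\theta_k| .$$
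The noise levels are built from
$$a_n:=\sqrt{\frac{2\log(2m)}n}+\frac{\log(2m)}nK_m,\qquad\bar a_n:=4a_n,$$
and the function
$$\phi(a,t):=a\Big(1+t\sqrt{2(1+2aK_m)}+\tfrac23t^2aK_m\Big).$$
For $t>0$, set $\lambda_{n,0}(t):=\phi(a_n,t)$ and $\bar\lambda_{n,0}=\bar\lambda_{n,0}(t):=\phi(\bar a_n,t)$. The only estimate of $\phi$ that we need is
$$\phi(a,t)\ge a+\sqrt2\,at+\tfrac23K_ma^2t^2.\tag{1}$$
All minimizers below are assumed to exist. If there are several, any one may be taken.

**2. Main results.**

2.1. *Known weights.* Fix $t>0$, and let
$$\hat\theta_n:=\arg\min_{\theta\in\Theta}\{P_n\gamma_{f_\theta}+\lambda_nI(\theta)\}.\tag{2}$$
The tuning parameter and the oracle quantities are:

(Q1) $\lambda_n:=2\bar\lambda_{n,0}$,

(Q2) $\mathcal V_\theta:=H(4\lambda_n\sqrt{D_\theta})$,

(Q3) $\theta_n^*:=\arg\min_{\theta\in\Theta}\{\mathcal E(f_\theta)+\mathcal V_\theta\}$,

(Q4) $\epsilon_n^*:=\frac32\mathcal E(f_{\theta_n^*})+\mathcal V_{\theta_n^*}$,

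(Q5) $\zeta_n^*:=\epsilon_n^*/\bar\lambda_{n,0}$,

(Q6) $\theta(\epsilon_n^*):=\arg\min_{\theta\in\Theta,\ I(\theta-\theta_n^*)\le6\zeta_n^*}\{\mathcal E(f_\theta)-4\lambda_nI_1(\theta-\theta_n^*|\theta_n^*)\}$.

CONDITION I. $\|f_{\theta_n^*}-\bar f\|_\infty\le\eta$.

CONDITION II. $\|f_{\theta(\epsilon_n^*)}-\bar f\|_\infty\le\eta$.

THEOREM 2.1. *Under Assumptions* L, A, B, C *and Conditions* I, II, *the estimator* (2) *satisfies*
$$7\,\mathcal E(f_{\hat\theta_n})+4\bar\lambda_{n,0}I(\hat\theta_n-\theta_n^*)\le14\,\epsilon_n^*\tag{3}$$
*with probability at least* $1-m^{-7}\exp[-n\bar a_n^2t^2]$. *In particular, on the same event,*
$$\mathcal E(f_{\hat\theta_n})\le2\epsilon_n^*\qquad\text{and}\qquad2I(\hat\theta_n-\theta_n^*)\le7\zeta_n^*.\tag{4}$$

The original theorem asserts (4) with probability at least $1-7\exp[-n\bar a_n^2t^2]$. Thus the prefactor $7$ has become $m^{-7}$, and the two bounds have merged into one.

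2.2. *Estimated weights.* Now let
$$\hat\theta_n:=\arg\min_{\theta\in\Theta}\{P_n\gamma_{f_\theta}+\lambda_n\hat I(\theta)\},\qquad\lambda_n:=3\bar\lambda_{n,0}.\tag{5}$$
Define the oracle quantities by (Q2)–(Q6), with $5\lambda_n$ in place of $4\lambda_n$ in (Q2) and (Q6). Conditions I′ and II′ are Conditions I and II for these new quantities.

CONDITION III′. $K_m\sqrt{\log(2m)/n}\le0.13$.

THEOREM 2.2. *Let Assumptions* L, A, B, C *and Conditions* I′, II′, III′ *hold, and choose any*
$$\bar\lambda_{n,0}>6.4\sqrt{\log(2m)/n}.$$
*Then the equations* $K_m\lambda_{n,0}(s)=5/9$ *and* $\bar\lambda_{n,0}(t)=\bar\lambda_{n,0}$ *have solutions* $s,t>0$. *The estimator* (5) *satisfies* (3), *and hence* (4), *with probability at least*
$$1-\exp[-na_n^2s^2]-m^{-7}\exp[-n\bar a_n^2t^2].$$

Here too the original has $7$ in place of $m^{-7}$.

**3. Discussion of the proof.** Nothing in this section is used in the Appendix.

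3.1. *The offset.* The customary object is the supremum of the empirical process over an $\ell_1$ ball of radius $M$. Its mean is bounded by a multiple of $Ma_n$, so Markov's inequality gives no exponential tail. Moreover, a bound at radius $M$ is wasteful at points near the center, which is why the original proof passes through several radii.

Subtracting a multiple of $I(\theta-\theta_n^*)$ removes both difficulties. After contraction, the supremum vanishes unless one of $m$ real sums is unusually large. The bound also adjusts to the distance from the center.

3.2. *The use of $2n$ signs.* The slope of the offset must stay below the penalty level $2\bar\lambda_{n,0}$ by a fixed fraction. Suppose that $t$ is large and the terms in $K_m$ are negligible, so that $\bar\lambda_{n,0}\approx\sqrt2\,\bar a_nt$.

Ordinary symmetrization produces twice a sum of $n$ terms. It leads to a slope of about $2\bar\lambda_{n,0}$, which consumes the whole penalty. One sum of $2n$ terms leads to about $\sqrt2\,\bar\lambda_{n,0}$, and so the slope $\frac32\bar\lambda_{n,0}$ is available.

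3.3. *Scope.* Besides the two main theorems, van de Geer (2008) gives an extension to quadratic loss and, in an appendix, variants in which $\lambda_n/\bar\lambda_{n,0}$ may be close to one. We do not reprove these. For the latter, the remaining factor $\sqrt2$ would matter when $t$ is large.

## APPENDIX

Section A.1 recalls Bernstein's inequality, and Section A.2 bounds the offset process. Section A.3 gives the deterministic argument, for any weights in a given range, and proves Theorem 2.1. Section A.4 checks that the empirical weights lie in that range.

We abbreviate
$$K:=K_m,\quad L:=\log(2m),\quad\lambda_0:=\bar\lambda_{n,0},\quad\theta^*:=\theta_n^*,\quad\mathcal E^*:=\mathcal E(f_{\theta^*}),\quad\mathcal V^*:=\mathcal V_{\theta^*},$$
and put $B(R):=\{\theta\in\Theta:I(\theta-\theta^*)\le R\}$. All suprema are of continuous processes on subsets of $\mathbf R^m$, and so are measurable.

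**A.1. Preliminaries.** For $u>0$, let $r_N(u):=\sqrt{2Nu}+Ku/3$.

THEOREM A.1 (Bernstein's inequality [see Boucheron, Lugosi and Massart (2013), Theorem 2.10]). *If* $U_1,\dots,U_N$ *are independent and centered, with* $|U_i|\le K$ *and* $\mathbf EU_i^2\le1$, *then for all* $u>0$,
$$\mathbf P\Big(\Big|\sum_{i=1}^NU_i\Big|>r_N(u)\Big)\le2e^{-u}.$$

If $W$ is the largest absolute value of $m$ such sums, the union bound gives
$$\mathbf P(W>r_N(u))\le2me^{-u}.\tag{6}$$
Since $r_N$ is concave and vanishes at zero, $r_N'(u)\le r_N(\ell)/\ell$ for $u\ge\ell>0$. Hence
$$\mathbf E(W-r_N(\ell))_+=\int_\ell^\infty\mathbf P(W>r_N(u))\,r_N'(u)\,du\le2me^{-\ell}\,\frac{r_N(\ell)}{\ell}.\tag{7}$$

**A.2. The offset empirical process.** Let
$$g_\theta(x,y):=\gamma(f_\theta(x),y)-\gamma(f_{\theta^*}(x),y),\qquad\nu(\theta):=(P-P_n)g_\theta .$$
By Assumption L and $P|\psi_k|\le\sigma_k$, we have $|Pg_\theta|\le I(\theta-\theta^*)$. The term $b(f)$ is nonrandom, so
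$$P_n\gamma_{f_\theta}-P_n\gamma_{f_{\theta^*}}=\mathcal E(f_\theta)-\mathcal E^*-\nu(\theta).\tag{8}$$

LEMMA A.1. *Let* $R,\ell>0$ *and* $\mu:=(r_{2n}(\ell)+2\sqrt n)/n$. *Then*
$$\mathbf E\sup_{\theta\in B(R)}\{\nu(\theta)-\mu I(\theta-\theta^*)\}\le\frac{4R\mu}{\ell}\,2me^{-\ell}.$$

PROOF. Extend the sample to $2n$ independent observations, and let $\xi_1,\dots,\xi_{2n}$ be independent uniform signs, independent of the observations. With $r:=r_{2n}(\ell)$, define
$$T:=\sup_{\theta\in B(R)}\Big\{\sum_{i=1}^{2n}\xi_ig_\theta(Z_i)-rI(\theta-\theta^*)\Big\}.$$
Taking $\theta=\theta^*$ shows that $T\ge0$. We bound $\mathbf ET$ from both sides.

*Lower bound.* The sum $S:=\sum_i\xi_i$ is symmetric and has variance $2n$. By Chebyshev's inequality, the event $\{-2\sqrt n\le S\le0\}$ has probability at least $1/4$.

Fix a sign vector in this event. At least $n$ of its entries are negative. The $Z_i$ are i.i.d., so in computing $\mathbf E(T\mid\xi)$ we may assume that $\xi_1=\dots=\xi_n=-1$. The other signs then add up to $n+S$. Integrating out $Z_{n+1},\dots,Z_{2n}$ turns $\sum_i\xi_ig_\theta(Z_i)$ into
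$$-nP_ng_\theta+(n+S)Pg_\theta=n\nu(\theta)+S\,Pg_\theta\ \ge\ n\nu(\theta)-2\sqrt n\,I(\theta-\theta^*).$$
The mean of a supremum is at least the supremum of the means. As $T\ge0$ for the remaining sign vectors, we obtain
$$\mathbf ET\ge\frac n4\,\mathbf E\sup_{\theta\in B(R)}\{\nu(\theta)-\mu I(\theta-\theta^*)\}.\tag{9}$$

*Upper bound.* Let $A,g,h$ be bounded functions of $\theta$ with $|g(\theta)-g(\theta')|\le|h(\theta)-h(\theta')|$. For one uniform sign $\xi$,
$$\begin{aligned}2\,\mathbf E\sup_\theta\{A(\theta)+\xi g(\theta)\}&=\sup_{\theta,\theta'}\{A(\theta)+A(\theta')+g(\theta)-g(\theta')\}\\&\le\sup_{\theta,\theta'}\{A(\theta)+A(\theta')+|h(\theta)-h(\theta')|\}\\&=2\,\mathbf E\sup_\theta\{A(\theta)+\xi h(\theta)\}.\end{aligned}$$
The last step holds because $\theta$ and $\theta'$ may be interchanged, so the absolute value can be dropped.

Apply this to each $\xi_i$ in turn, conditionally on the observations and the other signs. By Assumption L, it replaces $g_\theta(Z_i)$ in $T$ by $(f_\theta-f_{\theta^*})(X_i)$ without decreasing the expectation. Now
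$$\sum_{i=1}^{2n}\xi_i(f_\theta-f_{\theta^*})(X_i)\le W\,I(\theta-\theta^*),\qquad W:=\max_k\Big|\sum_{i=1}^{2n}\frac{\xi_i\psi_k(X_i)}{\sigma_k}\Big|.$$
The summands in $W$ are centered, have variance one and are bounded by $K$. So (7) and $r\le n\mu$ give
$$\mathbf ET\le R\,\mathbf E(W-r)_+\le\frac{Rn\mu}{\ell}\,2me^{-\ell}.$$
Combine this with (9). □

For $\epsilon>0$, let $B_\epsilon:=B(7\epsilon/(2\lambda_0))$, and define the event
$$\mathcal T_\epsilon:=\Big\{\sup_{\theta\in B_\epsilon}\big[\nu(\theta)-\tfrac32\lambda_0I(\theta-\theta^*)\big]<\frac\epsilon{20}\Big\}.$$

COROLLARY A.1. *For every* $\epsilon>0$, *we have* $\mathbf P(\mathcal T_\epsilon)\ge1-m^{-7}\exp[-n\bar a_n^2t^2]$.

PROOF. Take $\ell:=8L+n\bar a_n^2t^2$. Since $2L\ge1$, we have $\ell\ge4$ and $2/\sqrt n\le2\sqrt{2L/n}$. Therefore
$$\begin{aligned}\mu=2\sqrt{\frac\ell n}+\frac{K\ell}{3n}+\frac2{\sqrt n}&\le6\sqrt{\frac{2L}n}+\frac{8KL}{3n}+2\bar a_nt+\frac{K\bar a_n^2t^2}3\\&\le\tfrac32\bar a_n+2\bar a_nt+\tfrac13K\bar a_n^2t^2\ \le\ \tfrac32\lambda_0,\end{aligned}$$
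where the last step uses (1) and $2\le\frac32\sqrt2$. The supremum in $\mathcal T_\epsilon$ is nonnegative. By Markov's inequality and Lemma A.1,
$$\mathbf P(\mathcal T_\epsilon^c)\le\frac{20}\epsilon\cdot\frac4\ell\cdot\frac{7\epsilon}{2\lambda_0}\cdot\frac{3\lambda_0}2\cdot2me^{-\ell}=\frac{420}{128\,\ell}\,m^{-7}\exp[-n\bar a_n^2t^2].$$
Finally, $128\,\ell\ge512>420$. □

**A.3. Proof of the result in Section 2.1.** Put $\Lambda:=\lambda_n$ in the setting of Section 2.1, and $\Lambda:=\frac54\lambda_n$ in that of Section 2.2. In both settings:

- $\Lambda\ge2\lambda_0$ and $\mathcal V^*=H(4\Lambda\sqrt{D_{\theta^*}})$;
- $\theta(\epsilon_n^*)$ minimizes $\mathcal E(f_\theta)-4\Lambda I_1(\theta-\theta^*|\theta^*)$ over $B(6\zeta_n^*)$.

The next two lemmas hold under the hypotheses of either theorem.

LEMMA A.2. *If* $\theta\in\Theta$ *satisfies* $\|f_\theta-\bar f\|_\infty\le\eta$, *or if* $\theta\in B(6\zeta_n^*)$, *then*
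$$4\Lambda I_1(\theta-\theta^*|\theta^*)\le\mathcal E(f_\theta)+\mathcal E^*+2\mathcal V^*.\tag{10}$$

PROOF. Let $v:=4\Lambda\sqrt{D_{\theta^*}}$, and suppose first that $\|f_\theta-\bar f\|_\infty\le\eta$. By Assumption C, the left side of (10) is at most
$$v\|f_\theta-\bar f\|+v\|f_{\theta^*}-\bar f\|\le G(\|f_\theta-\bar f\|)+G(\|f_{\theta^*}-\bar f\|)+2H(v).$$
Assumption B and Condition I (or I′) now give (10).

By Condition II (or II′), this case includes $\theta(\epsilon_n^*)$. That point maximizes the left side of (10) minus the right side over $B(6\zeta_n^*)$. Hence (10) holds on the whole ball. □

LEMMA A.3. *Let* $\epsilon>0$ *satisfy* $\epsilon\ge\epsilon_n^*$, *and suppose that* (10) *holds on* $B_\epsilon$. *On the event* $\mathcal T_\epsilon$, *for any weights* $p_1,\dots,p_m\in[2\lambda_0,\Lambda]$, *every minimizer* $\hat\theta$ *over* $\Theta$ *of*
$$P_n\gamma_{f_\theta}+\sum_{k=1}^mp_k\sigma_k|\theta_k|\tag{11}$$
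*satisfies* $7\mathcal E(f_{\hat\theta})+4\lambda_0I(\hat\theta-\theta^*)<14\epsilon$.

PROOF. Suppose that the conclusion fails. If $\hat\theta\in B_\epsilon$, let $\theta:=\hat\theta$. Otherwise, let $\theta$ be the point between $\theta^*$ and $\hat\theta$ at which $I(\theta-\theta^*)=7\epsilon/(2\lambda_0)$. Write $\mathcal E:=\mathcal E(f_\theta)$, $I:=I(\theta-\theta^*)$ and $I_1:=I_1(\theta-\theta^*|\theta^*)$. In either case,
$$\theta\in B_\epsilon\qquad\text{and}\qquad7\mathcal E+4\lambda_0I\ge14\epsilon .$$

The function (11) is convex, so its value at $\theta$ is at most its value at $\theta^*$. Use (8), then the triangle inequality on the support of $\theta^*$ and $p_k\ge\frac95\lambda_0$ off it. This gives
$$\begin{aligned}\nu(\theta)&\ge\mathcal E-\mathcal E^*+\sum_kp_k\sigma_k(|\theta_k|-|\theta_k^*|)\\&\ge\mathcal E-\mathcal E^*-\Lambda I_1+\tfrac95\lambda_0(I-I_1)\\&\ge\mathcal E-\mathcal E^*-\tfrac{19}{10}\Lambda I_1+\tfrac95\lambda_0I\\&\ge\tfrac{21}{40}\mathcal E+\tfrac95\lambda_0I-\big(\tfrac{59}{40}\mathcal E^*+\tfrac{19}{20}\mathcal V^*\big).\end{aligned}$$
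The third line uses $\lambda_0\le\Lambda/2$, and the fourth uses (10). The last bracket is at most $\frac32\mathcal E^*+\mathcal V^*=\epsilon_n^*\le\epsilon$. Consequently,
$$\nu(\theta)-\tfrac32\lambda_0I\ge\tfrac3{40}(7\mathcal E+4\lambda_0I)-\epsilon\ge\frac\epsilon{20},$$
which is impossible on $\mathcal T_\epsilon$. □

COROLLARY A.2. *There is an event of probability at least* $1-m^{-7}\exp[-n\bar a_n^2t^2]$ *on which every minimizer of* (11), *for all weights in* $[2\lambda_0,\Lambda]$, *satisfies* (3).

PROOF. If $\epsilon_n^*>0$, take $\epsilon=\epsilon_n^*$. Then $B_\epsilon=B(\frac72\zeta_n^*)\subset B(6\zeta_n^*)$, and the claim follows from Corollary A.1 and Lemmas A.2 and A.3.

If $\epsilon_n^*=0$, then $f_{\theta^*}=\bar f$. Since $\|f_\theta-f_{\theta^*}\|_\infty\le KI(\theta-\theta^*)$, Lemma A.2 gives (10) on $B(\eta/K)$. So Lemma A.3 applies with $\epsilon=1/j$ for all large $j$. Thus (3) holds whenever infinitely many $\mathcal T_{1/j}$ occur. By Fatou's lemma and Corollary A.1, this event has the required probability. □

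PROOF OF THEOREM 2.1. Apply Corollary A.2 with $p_k=\lambda_n=2\lambda_0$. The bounds (4) follow because both terms on the left of (3) are nonnegative. □

**A.4. Proof of the result in Section 2.2.**

PROOF OF THEOREM 2.2. Condition III′ gives $a_n\le(\sqrt2+0.13)\sqrt{L/n}<1.6\sqrt{L/n}$. Hence $\bar a_n<\lambda_0$ and $Ka_n<5/9$. The function $\phi(a,\cdot)$ increases continuously from $a$ to infinity, so $s$ and $t$ exist.

The variables $(\psi_k^2(X_i)/\sigma_k^2-1)/K$ are centered. They are bounded by $K$ in absolute value, because $K\ge1$. Their variance is at most $P\psi_k^4/(K^2\sigma_k^4)\le1$. Apply (6) with $N=n$ and $u=L+na_n^2s^2$. With probability at least $1-\exp[-na_n^2s^2]$,
$$\max_k\Big|\frac{\hat\sigma_k^2}{\sigma_k^2}-1\Big|\le\frac{Kr_n(u)}n\le K\Big(a_n+\sqrt2\,a_ns+\tfrac13Ka_n^2s^2\Big)\le K\lambda_{n,0}(s)=\frac59,$$
where the third inequality is (1).

On this event, $\frac23\le\hat\sigma_k/\sigma_k\le\frac{\sqrt{14}}3<\frac54$ for all $k$. The estimator (5) therefore minimizes (11) with the weights
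$$p_k=\lambda_n\hat\sigma_k/\sigma_k\in[2\lambda_0,\Lambda].$$
Intersect this event with the one in Corollary A.2. □
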